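\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathbf{e}}
\DeclareMathOperator{\ext}{ext}

\newtheorem{maintheorem}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem*{question*}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition-theorem}[theorem]{Definition/Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Log-concavity of the generalized Alexander polynomial by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fox's trapezoidal conjecture is known for special alternating links, whose Alexander polynomials even have log-concave coefficients. K\'alm\'an, M\'esz\'aros and Postnikov extended this log-concavity to the generalized Alexander polynomial of any bipartite graph. The existing proofs of their theorem rest on Lorentzian polynomials, on the Alexandrov--Fenchel inequality, or on algebraic geometry. We give a short proof that needs only elementary linear algebra: we solve one Laplace equation on a finite graph and estimate one sum in two ways.
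\end{abstract}

\maketitle

\section{Introduction}

Log-concavity is quick to state and seldom quick to prove. A positive sequence $c_0,\dots,c_g$ is log-concave if $c_k^2\geq c_{k-1}c_{k+1}$ for $0<k<g$. The ratios $c_{k+1}/c_k$ then weakly decrease, so the sequence is \emph{trapezoidal}:
$$c_0<\cdots<c_k=\cdots=c_m>\cdots>c_g$$
for some $k\leq m$. In 1962 Fox \cite{fox} conjectured this shape for the absolute values of the coefficients of the Alexander polynomial of an alternating link. For special alternating links, Hafner, M\'esz\'aros and Vidinas \cite{HMV} proved log-concavity.

K\'alm\'an, M\'esz\'aros and Postnikov \cite{KMP} placed this result in the setting of the polynomials $f_A(t)$ that Li and Postnikov \cite{LP} attach to flat matrices $A$. Let $A$ be the incidence matrix of a connected bipartite graph $G$ whose edges are all directed from one color class to the other. Then $f_A(t)$ is the \emph{generalized Alexander polynomial}
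$$f_G(t)=\sum_T t^{\ext_\rho(T)},$$
which counts the spanning trees of $G$ by external semi-activity; see Section \ref{sec:f} for the definition. Our subject is the log-concavity theorem of \cite{KMP}:

\begin{maintheorem}[{\cite[Theorem 2]{KMP}}]\label{thm:intro}
For every connected bipartite graph $G$, the coefficients of $f_G(t)$ form a positive log-concave sequence. They are therefore trapezoidal.
\end{maintheorem}

This is Theorem \ref{thm:main} below. Its planar case, Corollary \ref{cor:links}, is the statement about links:

\begin{corollary*}[{\cite[Theorem 1.2]{HMV}}]
If $L$ is a non-split special alternating link, then $\Delta_L(-t)$ has log-concave coefficients without internal zeros, and Fox's conjecture holds for $L$.
\end{corollary*}

We know of three earlier proofs of Theorem \ref{thm:intro}, and each reduces it to a deep general inequality. The original one passes from a zonotopal tiling to the lattice points of a trimmed zonotope \cite{P09}. It then applies the theory of Lorentzian polynomials \cite{BH} and a result of Br\"and\'en, Leake and Pak \cite{BLP} on identifying variables. Gao and Yuan \cite{GY2}, who had earlier obtained trapezoidality from the $g$-theorem \cite{GY1}, write the coefficients as mixed volumes and use the Alexandrov--Fenchel inequality. Setiabrata \cite{S} uses a Gr\"obner degeneration to identify the polynomial with the class of a toric variety in a product of two projective spaces. These last two proofs apply to all flat matrices, whereas ours concerns graphs.

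The proof given here quotes no log-concavity theorem, and it involves neither eigenvalue estimates nor an induction on dimension or degree. As in \cite{KMP}, we first express the coefficients $c_k$ of $f_G$ as numbers of lattice points. Then, for a given $k$, we send an electrical current through a graph built on nearby lattice points and form a sum $R$ of products of currents. Grouping the terms in one way shows that $R\leq0$. Grouping them in another way shows that
$$R\geq c_{k-1}s_1^2+2c_ks_1s_2+c_{k+1}s_2^2$$
for explicit numbers $s_1>0>s_2$. Both steps merely discard squares, and together they give $c_k^2\geq c_{k-1}c_{k+1}$.

Several of the ingredients are known. The lattice point count is equivalent to \cite[Theorem 7.4]{KMP}; see also \cite{MSe}. The bijection behind it is of the kind studied for break divisors in \cite{ABKS,Y}, and we include a direct proof. Lemma \ref{lem:local} consists of standard polymatroid facts, and its second part is the quadratic base case of the inductions in \cite{ALOV,BH}. The plan of solving a Laplace equation and then applying a Bochner identity comes from the local proofs of Pr\'ekopa's theorem \cite{CE,N}. Discrete Bochner identities have been used to bound spectral gaps \cite{BCDP}, recently also for down-up walks such as the basis exchange walk of a matroid \cite{CL}. To our knowledge, the new part is the argument of Section \ref{sec:count}, which reaches the coefficient inequality in a single step. Its brevity suggests the following.

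\begin{question*}
Does the theorem of \cite{GY2,S} for arbitrary flat matrices have a proof of the same kind?
\end{question*}

\noindent\textbf{Roadmap of the paper.} Section \ref{sec:knot} recalls the one fact from knot theory that the Corollary requires. Section \ref{sec:f} defines $f_G$ and compares it with the Alexander polynomial. Section \ref{sec:points} converts spanning trees into lattice points, and Section \ref{sec:lc} proves log-concavity. The whole proof of Theorem \ref{thm:intro} is in Sections \ref{sec:points} and \ref{sec:lc}, which use only the definitions of Section \ref{sec:def}.

\section{Background on special alternating links}\label{sec:knot}

Let $G$ be a connected plane bipartite graph, with all edges directed from the first color class to the second. Placing a positive crossing at each vertex of the medial graph of $G$ produces a special alternating link $L_G$. Up to mirror image, all non-split special alternating links are obtained in this way; see \cite[Section 2]{KMP}. The Alexander polynomial is defined up to a factor $\pm t^k$, an ambiguity we denote by $\sim$, and mirroring does not affect it.

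Let $D$ be the planar dual of $G$, directed so that each dual edge $e^*$ crosses $e$ from right to left. Let $r$ be the vertex of $D$ in the unbounded face. Put
$$P_D(t)=\sum_{U}t^{\#\{\text{edges of $U$ that point away from $r$ within $U$}\}},$$
where $U$ runs over the spanning trees of the undirected graph underlying $D$. Following \cite{KMP}, we let a theorem of Murasugi and Stoimenow serve as the definition of the Alexander polynomial.

\begin{definition-theorem}[{\cite[Theorem 2]{MS}}]\label{thm:MS}
With $G$ and $D$ as above, $\Delta_{L_G}(-t)\sim P_D(t)$.
\end{definition-theorem}

\section{Polynomials arising from bipartite graphs}\label{sec:f}

In this section we spell out \cite[Definitions 3.1 and 3.3]{KMP} for graphs and then treat the planar case.

\subsection{External semi-activity of spanning trees}\label{sec:def}
Throughout, $G$ is a connected bipartite graph with vertex set $V=V_1\sqcup V_2$ and edge set $E$. Parallel edges are allowed. We set $n=|V|$ and $g=|E|-n+1$. A single vertex has $f_G=1$, so we assume $n\geq2$. The notation $e=ij$ means that $e$ is directed from $i\in V_1$ to $j\in V_2$.

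A cycle $C$ with a chosen direction of travel has a vector $\lambda_C\in\R^E$. Its entries are $1$ on the edges traversed forward, $-1$ on those traversed backward, and $0$ off $C$. A vector $\rho\in\R^E$ is \textbf{generic} if $(\lambda_C,\rho)\neq0$ for all cycles $C$.

\begin{definition}
Let $\rho$ be generic and let $T$ be a spanning tree. An edge $e\notin T$ is \textbf{externally semi-active} if $(\lambda_C,\rho)>0$, where $C$ is the cycle in $T\cup\{e\}$, traversed in the direction of $e$. Write $\ext_\rho(T)$ for the number of such edges, and set
$$f_{G,\rho}(t)=\sum_T t^{\ext_\rho(T)}.$$
\end{definition}

This is the polynomial $f_{M_{\vec G}}$ of \cite{KMP}; the volume weights in the general definition equal $1$ because incidence matrices are totally unimodular. Its independence of $\rho$, due to Li and Postnikov \cite{LP}, will be reproved in Corollary \ref{cor:coeff}. We accordingly also write $f_G$.

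\subsection{The planar case}
The next statement identifies $f_G$ with an Alexander polynomial, as in \cite[Theorem 1]{KMP}. We follow the proof given there, with a flow in place of an Eulerian tour.

\begin{proposition}\label{prop:planar}
If $G$ is a plane graph with dual $D$, then $P_D=f_{G,\rho}$ for some generic $\rho$.
\end{proposition}

\begin{proof}
Send one unit of flow from $r$ to each other vertex of $D$ along arbitrary undirected paths, and let $\rho_e$ be the net flow in the direction of $e^*$. If a cycle $C$ of $G$ is traversed counterclockwise, then $(\lambda_C,\rho)$ is the net flow into its interior. This is the number of faces inside $C$, which is positive. So $\rho$ is generic, and $e\notin T$ is externally semi-active exactly when $e^*$ points into the cycle of $T\cup\{e\}$.

The map $T\mapsto T^*=\{e^*\mid e\notin T\}$ is a bijection between the spanning trees of $G$ and of $D$. Since $e^*$ is the only edge of $T^*$ that crosses the cycle of $T\cup\{e\}$, it points into that cycle exactly when it points away from $r$ within $T^*$.
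\end{proof}

\section{$f_G$ as a count of lattice points}\label{sec:points}

In this section we replace spanning trees by the integer solutions of a system of inequalities. For $S\subseteq V$, let $E(S)$ be the set of edges with both ends in $S$. For $\beta\in\Z^V$, let $\beta(S)=\sum_{v\in S}\beta_v$. Define
\begin{align*}
I&=\{\beta\in\Z^V\mid \beta(S)>|E(S)|\text{ for all nonempty }S\subseteq V\},\\
I_{a,b}&=\{\beta\in I\mid \beta(V_1)=a,\ \beta(V_2)=b\}.
\end{align*}
Points of $I$ have positive coordinates, so each $I_{a,b}$ is finite. The set $I$ is \textbf{upward closed}: adding a standard basis vector $\e_v$ to a point of $I$ gives a point of $I$.

\subsection{The lattice point of a tree}
Fix a generic $\rho$. Given $p\in\R^V$, call an edge $e=ij$ \textbf{tied} if $p_i+\rho_e=p_j$. Otherwise say that $e$ is \textbf{won} by $i$ if $p_i+\rho_e>p_j$, and by $j$ if $p_i+\rho_e<p_j$. The values of $p$ cancel around a cycle, so
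\begin{equation}\label{eq:cycle}
(\lambda_C,\rho)=\sum_{e=ij}(\lambda_C)_e\,(p_i+\rho_e-p_j).
\end{equation}
By genericity, the tied edges therefore form a forest.

For a spanning tree $T$ there is a vector $p^T$, unique up to an additive constant, whose tied edges are those of $T$. By \eqref{eq:cycle}, an edge outside $T$ is externally semi-active exactly when, under $p^T$, it is won by its end in $V_1$. Put
$$\beta^T_v=1+\#\{\text{edges won by $v$ under $p^T$}\}.$$
As there are $g$ edges outside $T$,
\begin{equation}\label{eq:level}
\beta^T(V_1)=|V_1|+\ext_\rho(T),\qquad \beta^T(V_2)=|V_2|+g-\ext_\rho(T).
\end{equation}

\begin{proposition}\label{prop:bij}
The map $T\mapsto\beta^T$ is a bijection from the spanning trees of $G$ onto $\{\beta\in I\mid\beta(V)=|E|+1\}$.
\end{proposition}

\begin{proof}
We have $\beta^T(V)=n+g=|E|+1$. For nonempty $S$, at most $|S|-1$ edges of $E(S)$ are tied and the others are won by vertices of $S$. Hence $\beta^T(S)>|E(S)|$, and $\beta^T\in I$.

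Now fix $\beta\in I$ with $\beta(V)=|E|+1$, and consider the continuous function
$$\Phi(p)=\sum_{e=ij}\max(p_i+\rho_e,\,p_j)-\sum_{v\in V}\Big(\beta_v-\frac1n\Big)p_v .$$
Adding a constant to $p$ does not change $\Phi$. If $\min p=0$ and $S_x=\{v\mid p_v\leq x\}$, then
$$\Phi(p)+\sum_e|\rho_e|\ \geq\ \int_0^{\max p}\Big(\beta(S_x)-|E(S_x)|-\frac{|S_x|}n\Big)\,dx\ \geq\ \frac{\max p}{n},$$
because the integral is the value of $\Phi(p)$ with $\rho$ replaced by $0$. Thus $\Phi$ attains a minimum.

\emph{Surjectivity.} Let $p$ be a minimizer, and let $S$ be the vertex set of a component of its forest of tied edges. Add $\epsilon$ to the coordinates of $p$ in $S$. For $\epsilon$ near $0$, the value of $\Phi$ is an affine function of $\epsilon$ with slope in $\Z+|S|/n$. The slope must vanish, so $S=V$. Hence the tied edges form a spanning tree $T$, and we may take $p^T=p$. Lowering a single coordinate $p_v$ by a small $\epsilon>0$ changes $\Phi$ by $\epsilon(\beta_v-\beta^T_v+1-\frac1n)$. This is nonnegative, so $\beta_v\geq\beta^T_v$ for every $v$. The coordinate sums agree, so $\beta=\beta^T$.

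\emph{Injectivity.} Let $T$ be any spanning tree with $\beta^T=\beta$, and let $q\in\R^V$. For each edge outside $T$, bound its maximum from below by the term of its winner under $p^T$. This gives
$$\Phi(p^T+q)-\Phi(p^T)\ \geq\ \sum_{ij\in T}\max(q_i,q_j)-\Big(1-\frac1n\Big)\sum_vq_v\ \geq\ \frac1n\sum_vq_v-\min q.$$
For the second inequality, root $T$ at a vertex where $q$ is smallest and keep, for each edge, the end farther from the root. The right side is positive unless $q$ is constant. So $p^T$ is the only minimizer of $\Phi$ up to constants, and $\beta$ determines $T$.
\end{proof}

\subsection{The coefficients of $f_G$}

\begin{corollary}\label{cor:coeff}
For every generic $\rho$ we have $f_{G,\rho}(t)=\sum_{k=0}^gc_kt^k$, where
$$c_k=\big|I_{|V_1|+k,\ |V_2|+g-k}\big|.$$
In particular $f_{G,\rho}$ does not depend on $\rho$. Moreover, $c_k>0$ for $0\leq k\leq g$.
\end{corollary}

\begin{proof}
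The formula follows from Proposition \ref{prop:bij} and \eqref{eq:level}. For positivity, take any spanning tree $T$. Let $\rho$ be $0$ on $T$, $1$ on $k$ of the other edges, and $-1$ on the rest. After a small perturbation $\rho$ is generic and $\ext_\rho(T)=k$.
\end{proof}

\begin{example}
Let $G=K_{2,3}$ with $|V_1|=2$. The set $I_{2,5}$ consists of $(1,1;2,2,1)$ and its two images under permutations of $V_2$. The point $(1,1;3,1,1)$ is excluded by a $4$-cycle. The sets $I_{3,4}$ and $I_{4,3}$ contain all positive integer vectors with the prescribed sums. Thus $f_G(t)=3+6t+3t^2$.
\end{example}

\section{Log-concavity of $f_G$}\label{sec:lc}

In this section we prove Theorem \ref{thm:intro}. We record two local properties of $I$, use the first to show that a certain graph is connected, and use the second in the double count.

\subsection{Downward steps in $I$}
For $\tau\in I$, let $N(\tau)=\{i\in V\mid\tau-\e_i\in I\}$. If $\tau-\e_i-\e_j\in I$, then $i,j\in N(\tau)$ because $I$ is upward closed. Sums over $(i,j)$ run over ordered pairs, with $i=j$ allowed.

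\begin{lemma}\label{lem:local}
Let $\tau\in I$.
\begin{enumerate}
\item For every $\beta\in I$ we have $\displaystyle\sum_{i\in N(\tau)}(\tau_i-\beta_i)\geq\tau(V)-\beta(V)$.
\item For every $y\in\R^{N(\tau)}$ we have $\displaystyle\sum_{(i,j):\ \tau-\e_i-\e_j\in I}y_iy_j\leq\Big(\sum_{i\in N(\tau)}y_i\Big)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\delta(S)=\tau(S)-|E(S)|$. Then $\delta\geq1$ on nonempty sets, and counting edges shows that
\begin{equation}\label{eq:sub}
\delta(S\cup S')\leq\delta(S)+\delta(S')-\delta(S\cap S').
\end{equation}

(1) A vertex lies outside $N(\tau)$ exactly when it lies in a set with $\delta=1$. By \eqref{eq:sub}, if two such sets meet then their union also has $\delta=1$. Hence $V\setminus N(\tau)$ is a disjoint union of such sets $S$, and each satisfies $\tau(S)=|E(S)|+1\leq\beta(S)$.

(2) Every set that meets $N(\tau)$ has $\delta\geq2$. For $i,j\in N(\tau)$, write $i\approx j$ if $\tau-\e_i-\e_j\notin I$. This holds exactly when some set with $\delta=2$ contains $i$ and $j$. The relation is symmetric, and by \eqref{eq:sub} it is transitive. So it is an equivalence relation on a subset of $N(\tau)$. The right side minus the left side equals $\sum_{i\approx j}y_iy_j=\sum_K(\sum_{i\in K}y_i)^2$, where $K$ runs over the equivalence classes.
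\end{proof}

\subsection{A connected graph on lattice points}
Fix $a,b$ with $I_{a,b}\neq\emptyset$. The three sets
$$X=I_{a+1,b+1},\qquad Y_1=I_{a,b+1},\qquad Y_2=I_{a+1,b}$$
are then nonempty. Let $\Gamma$ be the graph on $X\sqcup Y_1\sqcup Y_2$ that joins each $\tau\in X$ to the points $\tau-\e_i$ with $i\in N(\tau)$. Since $I$ is upward closed, the neighbors of $\sigma\in Y_\mu$ are the points $\sigma+\e_i$ for \emph{all} $i\in V_\mu$.

\begin{lemma}\label{lem:conn}
The graph $\Gamma$ is connected.
\end{lemma}

\begin{proof}
Fix $\beta\in I_{a,b}$. The points of $X$ that are coordinatewise at least $\beta$ are the $\beta+\e_i+\e_j$ with $i\in V_1$ and $j\in V_2$. They are linked to one another through the points $\beta+\e_v$. Every point of $Y_1\sqcup Y_2$ has a neighbor in $X$. So it suffices to join any other $\tau\in X$ to a point of $X$ that is closer to $\beta$ in the $\ell^1$ distance.

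We claim that some color class contains both a vertex $i$ with $\tau_i<\beta_i$ and a vertex $j\in N(\tau)$ with $\tau_j>\beta_j$. One class, say $V_1$, contains such an $i$. If it contains no such $j$, then by Lemma \ref{lem:local}(1) the sum of $\tau-\beta$ over $N(\tau)\cap V_2$ is at least $2$. Its sum over all of $V_2$ is $1$, so $V_2$ contains vertices of both kinds. This proves the claim, and $\tau,\ \tau-\e_j,\ \tau-\e_j+\e_i$ is the required path.
\end{proof}

\subsection{The double count}\label{sec:count}

\begin{theorem}\label{thm:count}
If $I_{a,b}\neq\emptyset$, then $|I_{a,b}|^2\geq|I_{a-1,b+1}|\cdot|I_{a+1,b-1}|$.
\end{theorem}

\begin{proof}
Put $s_1=|Y_2|$ and $s_2=-|Y_1|$. The function equal to $0$ on $X$ and to $s_\mu$ on $Y_\mu$ has sum zero. It is therefore in the image of the Laplacian of $\Gamma$, a symmetric matrix whose kernel consists of the constants by Lemma \ref{lem:conn}. In other words, there is a real function $u$ on the vertices of $\Gamma$ whose differences $y_i(\tau)=u(\tau)-u(\tau-\e_i)$ satisfy
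\begin{align}
\sum_{i\in N(\tau)}y_i(\tau)&=0 &&\text{for }\tau\in X,\label{eq:X}\\
\sum_{i\in V_\mu}y_i(\sigma+\e_i)&=s_\mu &&\text{for }\sigma\in Y_\mu,\ \mu\in\{1,2\}.\label{eq:Y}
\end{align}
Consider the sum
$$R=\sum_{\tau\in X}\ \sum_{(i,j):\ \tau-\e_i-\e_j\in I}y_i(\tau)\,y_j(\tau).$$
Each inner sum is at most $0$ by Lemma \ref{lem:local}(2) and \eqref{eq:X}. Hence $R\leq0$.

Now group the terms by the point $\beta=\tau-\e_i-\e_j$ and by the color classes $V_\mu\ni i$ and $V_\nu\ni j$. The point $\beta$ ranges over $I_{a-1,b+1}$ if $(\mu,\nu)=(1,1)$, over $I_{a,b}$ if $(\mu,\nu)$ is $(1,2)$ or $(2,1)$, and over $I_{a+1,b-1}$ if $(\mu,\nu)=(2,2)$. Since $I$ is upward closed, each group has one term for every $(i,j)\in V_\mu\times V_\nu$. We claim that the group sums to at least $s_\mu s_\nu$.

Let $m$ be the $V_\mu\times V_\nu$ matrix with entries $m_{ij}=u(\beta+\e_i+\e_j)$. On matrices of this shape, let $P$ be the operator of averaging over the first index and $Q$ that of averaging over the second. These are commuting orthogonal projections for the entrywise inner product. Equation \eqref{eq:Y} at $\beta+\e_j\in Y_\mu$ says that $u(\beta+\e_j)=(Pm)_{ij}-s_\mu/|V_\mu|$. At $\beta+\e_i\in Y_\nu$ it says that $u(\beta+\e_i)=(Qm)_{ij}-s_\nu/|V_\nu|$. Thus, for $\tau=\beta+\e_i+\e_j$,
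$$y_i(\tau)=(m-Pm)_{ij}+\frac{s_\mu}{|V_\mu|},\qquad y_j(\tau)=(m-Qm)_{ij}+\frac{s_\nu}{|V_\nu|}.$$
The entries of $m-Pm$ sum to zero, and so do those of $m-Qm$. The group therefore sums to
$$\langle m-Pm,\,m-Qm\rangle+s_\mu s_\nu=\|(1-P)(1-Q)m\|^2+s_\mu s_\nu\geq s_\mu s_\nu,$$
as claimed. Adding up the groups, we obtain
$$|I_{a-1,b+1}|\,s_1^2+2\,|I_{a,b}|\,s_1s_2+|I_{a+1,b-1}|\,s_2^2\ \leq\ R\ \leq\ 0.$$
With $x=-s_1/s_2>0$, this gives
\[2\,|I_{a,b}|\ \geq\ x\,|I_{a-1,b+1}|+x^{-1}|I_{a+1,b-1}|\ \geq\ 2\sqrt{|I_{a-1,b+1}|\cdot|I_{a+1,b-1}|}.\qedhere\]
\end{proof}

\begin{remark}
The graph $G$ entered Lemmas \ref{lem:local} and \ref{lem:conn} and Theorem \ref{thm:count} only through \eqref{eq:sub}. One may therefore replace $|E(S)|+1$ by any integer-valued supermodular function of $S$. This shows that the lattice points of any integral generalized permutahedron, counted by the sum of a fixed set of coordinates, give a log-concave sequence; compare \cite[Theorem 7.8]{KMP}.
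\end{remark}

\subsection{The main theorem and Fox's conjecture for special alternating links}

\begin{theorem}\label{thm:main}
Let $G$ be a connected bipartite graph, and write $f_G(t)=\sum_{k=0}^gc_kt^k$. Then all $c_k$ are positive, and $c_k^2\geq c_{k-1}c_{k+1}$ for $0<k<g$.
\end{theorem}

\begin{proof}
Combine Corollary \ref{cor:coeff} with Theorem \ref{thm:count} for $a=|V_1|+k$ and $b=|V_2|+g-k$.
\end{proof}

\begin{corollary}\label{cor:links}
For a non-split special alternating link $L$, the coefficients of $\Delta_L(-t)$, suitably normalized, are positive and log-concave, and hence trapezoidal.
\end{corollary}

\begin{proof}
We may assume that $L=L_G$. Definition/Theorem \ref{thm:MS}, Proposition \ref{prop:planar} and Corollary \ref{cor:coeff} give $\Delta_L(-t)\sim f_G(t)$. Now apply Theorem \ref{thm:main}.
\end{proof}

\end{document}
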